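\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{Circle Actions on Rational Projective Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a rational projective plane of dimension greater than $16$ admits no non-trivial smooth circle action. More generally, if the fixed set of a non-trivial circle action on a closed oriented manifold has total Betti number three, then the manifold has dimension $4$, $8$ or $16$. When the fixed points are isolated, we show that the weights are those of a linear action on the complex, quaternionic or octonionic plane. The proofs combine lattice point expansions of the equivariant signature with a $2$-adic localisation formula that remains valid on non-orientable isotropy submanifolds.
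\end{abstract}

\maketitle

\section{Introduction}

A rational projective plane is a simply connected closed smooth manifold with rational cohomology ring $\Q[u]/(u^3)$. The classical examples $\C P^2$, $\mathbb HP^2$ and $\mathbb OP^2$ are homogeneous, and by the Hopf invariant one theorem their dimensions are the only ones in which the integral cohomology can have this form. Rationally there are more. Su \cite{Su} used surgery to construct infinitely many homeomorphism types in dimension $32$, and Kennard--Su \cite{KS} found examples in dimensions $128$ and $256$. It is known that the new planes are neither biquotients \cite{KZ} nor of cohomogeneity one \cite{DK}.

In this paper, we settle the question of whether they have any continuous symmetry. They are never spin \cite[Theorem C]{KS}, so the Atiyah--Hirzebruch obstruction \cite{AH} does not apply. The fixed set of a circle action on a rational projective plane has Euler characteristic three and total rational Betti number at most three \cite[Chapter III]{Br}. Its total Betti number is therefore exactly three, and this is the only property we use.

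Our first result is the following:

\begin{theorem}\label{main}
Let the circle act smoothly and non-trivially on a closed connected oriented manifold $M$. If $\dim H^*(M^{S^1};\Q)=3$, then $M$ has dimension $4$, $8$ or $16$. In particular, a rational projective plane of dimension greater than $16$ admits no non-trivial smooth circle action.
\end{theorem}

Thus every Riemannian metric on one of the manifolds of Su and Kennard--Su has finite isometry group.

Our lattice point expansions parallel those in the work of Hekmati--Orseli \cite{HO} on toric contact manifolds. They localise an equivariant index to the edges of the moment cone, expand each local term as a sum over the lattice points of a polarized cone, and read off the multiplicities. In our setting the index is the signature, which equals $\pm1$, and the local data are unknown. In our expansions the edges of the cones give the leading terms $2$-adically, which yields congruences for the multiplicities of the weights. The large weights then act on the remaining ones by reflections, and a finite set cannot have two such symmetries. The only index theorem needed is the $G$-signature theorem \cite{AS}.

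The main difficulty is that the fixed set of a cyclic subgroup of even order can be non-orientable, even when it contains circle fixed points, as Wiemeler \cite{W1} observed. Without orientability one cannot take for granted that equal weights pair up between distinct fixed points; see Jang \cite[Question 1.2]{J3}. We get around this with a parity form of the localisation formula (Proposition \ref{parity}), in the spirit of Conner--Floyd \cite{CF}.

Our second result determines the weights when the fixed points are isolated:

\begin{theorem}\label{weights}
Let the circle act smoothly with exactly three fixed points on a closed connected oriented manifold $M$. Then $\dim M=4s$ with $s\in\{1,2,4\}$, and the multisets of weights are $B\cup C$, $A\cup C$ and $A\cup B$, where
\begin{gather*}
A=\{W,\,W-b_1-b_2,\dots,W-b_1-b_s\},\\
B=\{b_1,\dots,b_s\},\qquad C=\{W-b_1,\dots,W-b_s\},
\end{gather*}
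and $b_1+\dots+b_4=2W$ if $s=4$. These are the weights of a linear action on $\C P^2$, $\mathbb HP^2$ or $\mathbb OP^2$, and up to orientation $M$ has the Pontryagin numbers of that plane.
\end{theorem}

The closest earlier work concerns this isolated case. Jang \cite{J2} excluded dimension $12$, and Wiemeler \cite{W2} restricted the binary expansion of the dimension and settled the spin and unitary cases. The statement that three isolated fixed points force dimension $4$, $8$ or $16$ is the main result of a preprint of Dong--Wang \cite{DW}. The weights were described in dimension $4$ by Jang \cite{J1} and in dimension $8$ by Kustarev \cite{Ku} and Jang \cite{J2}. To our knowledge, Theorem \ref{main} is new whenever the fixed set has positive dimension, and Theorem \ref{weights} is new in dimension $16$. Our proofs do not depend on these papers and do not assume the pairing of weights.

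Section \ref{actions} fixes notation and proves the parity formula. Section \ref{signature} expands the local terms of the signature. Theorem \ref{weights} is proved in Section \ref{isolated}, and Theorem \ref{main} in Section \ref{positive}.

\section{Circle actions on oriented manifolds}\label{actions}

Throughout, $M$ is as in Theorem \ref{main}. The normal bundle of a fixed component $F$ splits as $\nu_F=\bigoplus_{w\geq1}\nu_w$, where $\nu_w$ is a complex bundle of rank $r_w$ on which $t\in S^1$ acts by $t^w$. The integers $w$ with $r_w>0$ are the \emph{weights} at $F$. The splitting orients $F$, so Poincar\'e duality leaves three possibilities for the fixed set:
\begin{itemize}
\item three points;
\item a connected $F$ with $H^*(F;\Q)=\Q[u]/(u^3)$;
\item a point and a component $F$ with $H^*(F;\Q)=\Q[u]/(u^2)$.
\end{itemize}
In all cases $\dim M=2n$ is even, and in the last two $\deg u=2j$ is even. We write $[k]=t^k+t^{-k}$ and let
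\[
\chi_F=\dim F+\sum_w r_w[w]
\]
be the character of $TM\otimes\C$ at a point of $F$.

\begin{example}\label{linear}
The weights in Theorem \ref{weights} arise as follows. For $s=1$, act on $\C P^2$ with exponents $(0,b_1,W)$. For $s=2$, act on $\mathbb HP^2$ through $Sp(3)/\{\pm1\}$ with exponents
\[
(q_1,q_2,q_3)=\tfrac12(2W-b_1-b_2,\ b_1+b_2,\ b_2-b_1).
\]
Then $A$, $B$, $C$ are $\{q_1\pm q_2\}$, $\{q_2\pm q_3\}$, $\{q_1\pm q_3\}$. For $s=4$, a maximal torus of $Spin(8)\subset F_4$ has three fixed points on $\mathbb OP^2$, and each tangent space is the sum of two of the three $8$-dimensional representations. On the circle with vector weights $B$, the half-spin weights are $A$ and $C$.
\end{example}

Let $x$ denote the generator of the equivariant cohomology of a point. For $\xi\in H^{2i}_{S^1}(M;\Q)$, the localisation formula \cite{AB,BV} gives
\begin{equation}\label{ABBV}
\sum_F\int_F\frac{\xi}{e(\nu_F)}=
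\begin{cases}0&\text{if }i<n,\\ \int_M\xi&\text{if }i=n.\end{cases}
\end{equation}

\subsection{Localisation on isotropy submanifolds}
Let $Z$ be a component of $M^{\Z_d}$. It carries an action of $K=S^1/\Z_d$, which is effective if $d$ is a weight at a fixed component in $Z$. On $Z$, the class $x$ refers to $K$. We write $\nu_F^Z$ for the normal bundle of a fixed component in $Z$, and $\Z_{(2)}$ for the ring of rationals with odd denominator.

\begin{proposition}\label{parity}
Suppose that $K$ acts effectively on $Z$, and let $\xi\in H_K^{2i}(Z;\Z)$ with $2i<\dim Z$. Then, for suitable signs,
\[
\sum_{F\subset Z}\pm\int_F\frac{\xi}{e(\nu_F^Z)}\bigg|_{x=1}\in2\Z_{(2)}.
\]
\end{proposition}

\begin{proof}
Let $\dim Z=2k$, let $N$ be the normal bundle of $Z$ in $M$, and put $\omega=e^{\pi\sqrt{-1}/d}$. The generator $\omega^2$ of $\Z_d$ fixes no non-zero vector of $N$. Over the fixed set $Z^\omega$, therefore, $\omega$ acts on $N$ without real eigenvalues and defines an invariant complex structure. Since $M$ is oriented, the line bundle $\lambda=\det TZ$ has an invariant nowhere zero section over $Z^\omega$. Extend it to an invariant section over $Z$.

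Outside $Z^\omega$ the stabilisers in $K$ have odd order, so they act trivially on the fibres of $\lambda$. By the slice theorem these fibres are spanned by invariant sections. Sard's theorem now gives a small invariant perturbation of our section that is transverse to zero. Its zero set $H$ is a closed invariant hypersurface disjoint from $Z^\omega$. The section orients $Z\setminus H$. Its derivative identifies the normal bundle of $H$ with $\lambda|_H$, and so orients $H$.

Remove invariant tubular neighbourhoods of $H$ and of the fixed components, and divide by $K$. The result is a compact oriented orbifold. Its boundary consists of the weighted projective bundles $P_F=S(\nu_F^Z)/K$ and a double cover of $H/K$. Crossing $H$ reverses both the orientation and the outward normal, so the two sheets induce the same orientation on $H/K$. Hence
\[
\sum_F\pm[P_F]=2[H/K]\quad\text{in }H_{2k-2}\big((Z\setminus Z^K)/K;\Q\big).
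\]
Pair this relation with $\xi x^{k-1-i}$. Integration over the fibres of $P_F\to F$ turns the left-hand side into the sum in the statement. The stabilisers on $H$ have odd order, so $H_K^*(H;\Z_{(2)})=H^*(H/K;\Z_{(2)})$ and the pairing with $[H/K]$ lies in $\Z_{(2)}$.
\end{proof}

We will apply this to the following classes. For $a\in\Z$, take the subbundle of $(TM\otimes\C)|_Z$ on which $\Z_d$ acts by $t^a$ and tensor it with $t^{-a}$. This gives a $K$-equivariant bundle $E_a$. Choose a point $q$ in a fixed component $F\subset Z$ and set
\begin{equation}\label{eta}
\eta=1+\eta_1+\eta_2+\dots=c^K(E_a)\big/c^K(E_a)|_q .
\end{equation}
The denominator is a unit in $\Z[[x]]$, so $\eta_i\in H_K^{2i}(Z;\Z)$. If $p\in Z$ is an isolated fixed point and $\chi_p-\chi_F=\sum_i g_it^i$, then
\begin{equation}\label{etap}
\eta|_p=\prod_{l\in\Z}(1+lx)^{g_{a+ld}}.
\end{equation}

\begin{corollary}\label{partner}
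Let $p$ be an isolated fixed point with a weight divisible by $d$, and let $Z$ be the component of $M^{\Z_d}$ through $p$.
\begin{enumerate}
\item[(i)] $Z$ contains another fixed component $F$, and $1-t^d$ divides $\chi_p-\chi_F$ for every such $F$.
\item[(ii)] Suppose that $d$ is a weight at $p$, that $Z^K=\{p,q\}$ and that $\dim Z=2k$. Let $e$ be the product of the $K$-weights of $T_pZ$. Then \eqref{etap} is congruent to $1$ modulo $(2e,x^k)$ in $\Z_{(2)}[[x]]$. If $k\geq2$, then $\sum_l g_{a+2ld}$ is even for every $a$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), enlarge $d$ so that $K$ acts effectively on $Z$. If $p$ were the only fixed point, Proposition \ref{parity} with $\xi=1$ would put the reciprocal of an integer in $2\Z_{(2)}$. The divisibility holds because the tangent representation of $\Z_d$ is constant along $Z$. For (ii), apply the proposition to $\eta_1,\dots,\eta_{k-1}$. If $k\geq 2$, this shows that $\sum_l l\,g_{a+ld}$ is even, while $\sum_l g_{a+ld}=0$ by (i).
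\end{proof}

\section{Equivariant signature}\label{signature}

Let $y_{w,i}$ be the Chern roots of $\nu_w$. The $G$-signature theorem \cite[Section 6]{AS} states that
\begin{equation}\label{Gsign}
\sign(M)=\sum_F\int_FL(F)\prod_{w,i}\coth(wz+y_{w,i})
\end{equation}
as rational functions of $t=e^{-2z}$. At $t=0$ this reads $\sign(M)=\sum_F\sign(F)$. Three isolated fixed points cannot all have the same sign, by \eqref{ABBV} with $\xi=1$. In each of our three cases we may therefore orient $M$ so that $\sign(M)=1$. In particular, $n$ is even.

\subsection{Lattice point expansions}
Put $\tau_w=\coth(wz)=(1+t^w)/(1-t^w)$. Up to sign, an isolated fixed point with weights $w_1,\dots,w_n$ contributes
\begin{equation}\label{cone}
\prod_i\tau_{w_i}=\sum_{k\in\Z_{\geq0}^n}2^{d(k)}\,t^{k_1w_1+\dots+k_nw_n},
\end{equation}
where $d(k)$ is the dimension of the smallest face of the orthant containing $k$. Only the apex and the edges survive modulo $4$. Since the series $t^w/(1-t^w)$ are linearly independent modulo $2$, each weight occurs an even number of times in total when all fixed points are isolated. This observation is due to Jang \cite{J3}.

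\begin{remark}
The orthant is the moment cone of the toric contact sphere linking the fixed point. For $n\geq3$, \cite[Theorem 1.2]{HO} identifies the difference between \eqref{cone} and the oppositely polarized expansion with a twisted horizontal Dolbeault index of this sphere.
\end{remark}

For components of positive dimension we need a refinement to higher powers of two. Congruences of series are taken in $\Z_{(2)}[[t]]$.

\begin{lemma}\label{edges}
Let $\rho\geq0$, and let $k_w\in\Z$ and $\alpha_w\in\Z_{(2)}$ vanish for almost all $w$. If
\[
\prod_w\tau_w^{k_w}\equiv1+2^{\rho+2}\sum_w\frac{\alpha_w t^w}{1-t^{2w}}\pmod{2^{\rho+3}},
\]
then $k_w=2^{\rho+1}\mu_w$ for integers $\mu_w\equiv\alpha_w\pmod2$.
\end{lemma}

\begin{proof}
Starting from $\tau_w^2=1+4t^w/(1-t^w)^2$ and squaring repeatedly, we get
\[
\tau_w^{2^{\rho+1}}\equiv1+2^{\rho+2}\frac{t^w}{1-t^{2w}}\pmod{2^{\rho+3}}.
\]
If $w$ were the least index with $2^{\rho+1}\nmid k_w$, the coefficient of $t^w$ in the product would be $2k_w\not\equiv0$ modulo $2^{\rho+2}$. So $2^{\rho+1}$ divides every $k_w$. The congruence for $\mu_w$ follows because the series $t^w/(1-t^{2w})$ are linearly independent modulo $2$.
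\end{proof}

Let $F$ have positive dimension. Choose $u$ to generate $H^{2j}(F;\Z)$ modulo torsion, with top non-zero power integrating to $1$. Define integers $\beta_w,\gamma_w$ by the rational identities $c_j(\nu_w)=\beta_wu$ and $c_{2j}(\nu_w)=\gamma_wu^2$, taking $\gamma_w=0$ if $u^2=0$. When $d\nmid a$, the class \eqref{eta} satisfies
\begin{equation}\label{etaF}
\eta|_F\equiv1+u\sum_l\pm\beta_{|a+ld|}(1+lx)^{-j}\pmod{u^2}.
\end{equation}

Let $\phi=\log\coth$ and $R=\prod_w\tau_w^{-r_w}$. By Newton's identities, the contribution of $F$ to \eqref{Gsign} is $R^{-1}\int_FL(F)\exp(\Phi u+\Psi u^2)$, where
\begin{align*}
\Phi&=\frac{(-1)^{j-1}}{(j-1)!}\sum_w\beta_w\phi^{(j)}(wz)
=-\frac{2^{j+1}}{(j-1)!}\sum_w\beta_w\sum_{l}l^{j-1}t^{lw},\\
\Psi&=\sum_w\frac{\beta_w^2-2\gamma_w}{2(2j-1)!}\,\phi^{(2j)}(wz)
=\frac{2^{2j}}{(2j-1)!}\sum_w(\beta_w^2-2\gamma_w)\sum_{l}l^{2j-1}t^{lw},
\end{align*}
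and $l$ runs over the positive odd integers. The poles of $\Phi$ and $\Psi$ have order at most $j$ and $2j$, respectively.

From now on, $\rho$ denotes the number of ones in the binary expansion of $j-1$. Such digit sums also govern the signature equation in \cite{FS,Su}. Legendre's formula for the $2$-adic valuation of a factorial gives
\begin{equation}\label{PhiPsi}
\Phi\equiv\Psi\equiv2^{\rho+2}\sum_w\frac{\beta_wt^w}{1-t^{2w}}\pmod{2^{\rho+3}}.
\end{equation}
If $2^\rho$ divides $j$, then the last $\rho$ binary digits of $j-1$ account for all of its ones. Hence
\begin{equation}\label{digits}
2^{\rho}\mid j\ \Longrightarrow\ j=2^\rho.
\end{equation}

\subsection{Evaluation at roots of unity}

\begin{lemma}\label{root}
Suppose that no weight is divisible by $2w$. Then every term of \eqref{Gsign} is regular at $z=\pi\sqrt{-1}/2w$. At this point the integrand for $F$ is the ordinary Euler class of $\bigoplus_{w\mid v}\nu_v$ times a class whose degree zero part has absolute value $\prod_{w\nmid v}|\cot(\pi v/2w)|^{r_v}$.
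\end{lemma}

\begin{proof}
If $v$ is an odd multiple of $w$, then $\coth(vz+y)=\tanh y$. If $w\nmid v$, then $|\coth(vz)|=|\cot(\pi v/2w)|$.
\end{proof}

We will often use the fact that a non-empty finite set of integers cannot be invariant under two distinct reflections $c\mapsto N-c$, since their composition is a translation.

\section{Three isolated fixed points}\label{isolated}

We prove Theorem \ref{weights} by induction on the dimension, and may assume that the action is effective. Let $m_i(w)$ be the multiplicity of $w$ at the fixed point $p_i$, and write $\chi_i=\chi_{p_i}$. Since $m_1+m_2+m_3$ takes even values, there are integer-valued functions $A,B,C$ with
\[
m_1=B+C,\qquad m_2=A+C,\qquad m_3=A+B.
\]
The values of each sum to $s=n/2$. We do not yet know that they are non-negative.

If $d$ divides some weight, Corollary \ref{partner}(i) shows that the fixed points with a weight divisible by $d$ number two or three and lie in a single component $Z_d$ of $M^{\Z_d}$. Suppose that there are two. For each multiple $d'$ of $d$, they have equally many weights divisible by $d'$, so their weights divisible by $d$ coincide. On the multiples of $d$, one of $A,B,C$ is then non-negative and the other two vanish. If there are three, then $\sum_{k\geq1}E(kd)=\frac14\dim Z_d>0$ for each $E\in\{A,B,C\}$. Consequently
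\begin{equation}\label{negative}
E(c)<0\ \Longrightarrow\ Z_c\text{ has three fixed points and }\sum_{k\geq2}E(kc)\geq2.
\end{equation}

\begin{lemma}\label{third}
Let $w$ be a weight such that no weight is divisible by $2w$. Then $Z_w$ omits one fixed point $p_i$, and
\begin{equation}\label{cot}
\prod_v|\cot(\pi v/2w)|^{m_i(v)}=1.
\end{equation}
If $\dim Z_w\geq4$, then also
\begin{equation}\label{sin}
\sum_v\frac{m_i(v)\,v}{\sin(\pi v/w)}=0.
\end{equation}
Here $v$ runs over the weights at $p_i$.
\end{lemma}

\begin{proof}
At $z=\pi\sqrt{-1}/2w$, the terms of \eqref{Gsign} coming from $Z_w$ vanish to order $\frac12\dim Z_w$. There must be a remaining term, and its value is $1$. Equation \eqref{sin} expresses the vanishing of its logarithmic derivative.
\end{proof}

Let $W$ be the largest weight. Number the fixed points so that $p_1\notin Z_W$, and let $V$ be the largest weight at $p_1$.

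\begin{lemma}\label{top}
We have $A(W)=1$ and $V\geq W/2$, and no weight lies strictly between $V$ and $W$. If $W/2$ is a weight at $p_1$, then $A(W/2)=0$ and $B(W/2)=C(W/2)=1$.
\end{lemma}

\begin{proof}
For $w=W$ all terms of \eqref{sin} are positive, so $\dim Z_W=2$. Equation \eqref{cot} gives $V\geq W/2$. The product $\prod_v\cot(\pi v/2w)^{m_1(v)}$ is strictly increasing in $w>V$, so only one weight above $V$ can satisfy \eqref{cot}.

If $k=m_1(W/2)>0$, then $Z_{W/2}$ contains all three points, so $m_2(W/2)=m_3(W/2)=k-1$ and $k$ is even. At $z=\pi\sqrt{-1}/W$ the three terms of \eqref{Gsign} vanish to orders $k$, $k-2$, $k-2$. Hence $k=2$.
\end{proof}

If $V=W/2$, then \eqref{cot} forces every weight at $p_1$ to equal $W/2$. The weights are then as in Theorem \ref{weights}, with $s=1$. Assume from now on that $V>W/2$, put $\delta=W-V$, and number the points so that $p_3\notin Z_V$. Since $1-t^W$ divides $\chi_2-\chi_3$,
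\begin{equation}\label{reflW}
(C-B)(c)=(B-C)(W-c)\qquad(0<c<W).
\end{equation}
In particular, $C(V)=B(\delta)-C(\delta)=m_3(\delta)-m_2(\delta)$.

\begin{lemma}
If $C(V)\geq2$, then the weights are as in Theorem \ref{weights}, with $s=2$ and $b_1=b_2=\delta$.
\end{lemma}

\begin{proof}
We have $m_3(\delta)\geq2$. The coefficients of $\chi_2-\chi_1$ agree with $m_3$ modulo $2$, so Corollary \ref{partner}(ii) with $d=V$ and $a=W$ shows that $m_3(V-\delta)$ is odd. The weights at $p_3$ therefore include the multiset $\{W,V-\delta,\delta,\delta\}$, even if $V-\delta=\delta$. These four weights contribute zero to \eqref{sin} for $w=V$, and any further weight would contribute positively. Thus $n=4$.

By \eqref{reflW}, the weights at $p_2$ are $\{W,V,V,y\}$ with $y\in\{V-\delta,2\delta\}$. If $y\neq V-\delta$, the evenness of $m_1+m_2+m_3$ forces the weights $\{V,V,V-\delta,2\delta\}$ at $p_1$, which violates \eqref{cot} for $w=W$. So $y=V-\delta$, the weights at $p_1$ have the form $\{V,V,y',y'\}$, and \eqref{cot} gives $y'=\delta$.
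\end{proof}

We may now assume that $C(V)=1$. Then $m_1(\delta)=2C(\delta)+1$, so $C(\delta)\geq0$. Define $A'$ and $B'$ by subtracting one from $A$ at $W$ and from $B$ at $\delta$. Both functions are supported in $(0,V)$, and we have $B'(\delta)=C(\delta)$ and $A'+B'\geq0$.

The two removed weights are congruent modulo $V$, and their factors in \eqref{cot} for $w=V$ cancel. Since $1-t^V$ divides $\chi_2-\chi_1$, we obtain, for $0<c<V$,
\begin{equation}\label{reflV}
(A'-B')(c)=(B'-A')(V-c),\qquad\prod_{c}\cot(\pi c/2V)^{(A'+B')(c)}=1.
\end{equation}
For a weight $v\in(V/2,V)$, Lemmas \ref{third} and \ref{top} show that either $Z_v$ has two fixed points, or $A(v)=0$ and $B(v)=1$. Hence
\begin{equation}\label{min}
\min(A'(v),B'(v))=0\qquad(V/2<v<V).
\end{equation}

\begin{proposition}\label{nonneg}
The functions $A'$ and $B'$ are non-negative.
\end{proposition}

\begin{proof}
Suppose that one of them is negative at $c$. By \eqref{reflV} and \eqref{min}, we have $c<V/2$, and the same function is at least $2$ at $v=V-c$. So $Z_v$ has two fixed points and dimension at least four.

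\emph{Case 1: $A'(c)<0$.} Write $\chi_2-\chi_3=\sum g_it^i$, and let $S$ be the set of $i>0$ with $g_i$ odd. Then $\max S=V<2v$. We have $S=W-S$ by \eqref{reflW} and $S=2v-S$ by Corollary \ref{partner}(ii), so $W=2v$. The $K$-weights on $Z_v$ are therefore $2,1,\dots,1$, with at least two ones.

By \eqref{reflW}, the coefficients $g_i$ at $i=V,V-v,V-2v,V-3v$ are $1,\kappa,-1,-\kappa$ for some integer $\kappa$. The others in this residue class vanish. But
\[
(1-x)^\kappa(1-2x)^{-1}(1-3x)^{-\kappa}\equiv1+2(\kappa+1)x+2\kappa x^2\not\equiv1\pmod{(4,x^3)},
\]
contrary to Corollary \ref{partner}(ii).

\emph{Case 2: $B'(c)<0$.} Then $c\neq\delta$, so $B(c)<0<C(c)$, and \eqref{reflW} gives $B(W-c)\geq2$. In particular $W-c<V$, that is, $c>\delta$. Let $S$ now be the set of $i>0$ at which $\chi_3-\chi_1$ has an odd coefficient. Its two largest elements are $W$ and $V$. Corollary \ref{partner}(ii) gives $S=2w-S$ for each $w>W/2$ with $B(w)\geq2$. So $W-c$ is the only such $w$, and $\min S=W-2c$.

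The same corollary with $d=v$ and $a=V$ shows that $S$ contains $2v-V$ or $4v-V$. The first equals $V-2c<\min S$ and the second exceeds $V$. Thus $4v-V=W$, or $4c=2V-\delta$. As $c>\delta$, this gives $3c>V$ and $4c>W$. By \eqref{negative} we have $B(2c)\geq2$, whence $2c=W-c$ and $2c=3\delta$.

So $3$ divides $c$, and $Z_3\supset Z_c$ has three fixed points. The manifold $Z_3$ is orientable, because its normal bundle is complex, and it has smaller dimension than $M$. The induction hypothesis gives $B(c)\geq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
For $c<V/2$, equations \eqref{reflV} and \eqref{min} give $(A'+B')(V-c)=|A'(c)-B'(c)|$. The product in \eqref{reflV} becomes
\[
\prod_{c<V/2}\cot(\pi c/2V)^{2\min(A'(c),B'(c))}=1.
\]
Every cotangent here exceeds $1$, and the exponents are non-negative by Proposition \ref{nonneg}. Hence $\min(A',B')=0$ away from $V/2$, and $A'(c)=B'(V-c)$ for all $c$.

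If $C(c)<0$, then $c\neq\delta$ and $A'(c),B'(c)>0$, so $c=V/2$. This contradicts \eqref{negative}, because $C(V)=1$ and $C$ vanishes above $V$. Thus $B$ and $C$ are non-negative. Since $\min(B,C)=0$ above $W/2$, the same argument applied to \eqref{reflW} and to \eqref{cot} for $w=W$ gives $C(c)=B(W-c)$. The multisets $A,B,C$ therefore have the stated form, with $b_1=\delta$.

Suppose that $s\geq3$. As in \cite[Lemma 3.1]{W2}, the equivariant first Pontryagin class $\xi$ takes the same value at all three fixed points. Otherwise some polynomial in $\xi$ and $x^2$ of cohomological degree $8<2n$ would be non-zero at exactly one of them, contradicting \eqref{ABBV}. So $A$, $B$ and $C$ have equal sums of squares. Comparing $B$ with $C$, and then with $A$, gives
\[
2\sum_i b_i=sW,\qquad 2\sum_ib_i=sV+4\delta.
\]
Hence $s\delta=4\delta$, so $s=4$ and $\sum b_i=2W$.

Example \ref{linear} realises these weights. Equation \eqref{ABBV} with $\xi=1$ determines the signs of the fixed points up to a common factor, and then \eqref{ABBV} determines the Pontryagin numbers.
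\end{proof}

\section{Fixed sets of positive dimension}\label{positive}

In this section $F$ is the fixed component of positive dimension, and $W$ is the largest weight of the action.

\begin{lemma}\label{constant}
Let $\xi\in H_{S^1}^{2k}(M;\Q)$ with $2k<n$. If $\xi$ restricts to zero at a point of $F$, then it restricts to zero on $M^{S^1}$.
\end{lemma}

\begin{proof}
Set $x=1$. If the fixed set is connected, write $\xi|_F=\kappa u+\kappa'u^2$. If it is $\{p\}\sqcup F$, write $\xi|_p=\kappa$ and $\xi|_F=\kappa'u$. In both cases \eqref{ABBV} for $\xi^2$ gives $\kappa=0$, and then \eqref{ABBV} for $\xi$ gives $\kappa'=0$.
\end{proof}

\subsection{A connected fixed set}

\begin{proposition}\label{connected}
If $M^{S^1}=F$, then every $r_w$ is even and $n\leq12$.
\end{proposition}

\begin{proof}
Write $L(F)=1+\ell u+u^2$. The $L$-polynomials have odd denominators, so $\ell\in\Z_{(2)}$. Formula \eqref{Gsign} becomes
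\begin{equation}\label{R}
R=1+\ell\Phi+\tfrac12\Phi^2+\Psi.
\end{equation}
By \eqref{PhiPsi} and Lemma \ref{edges}, $r_w=2^{\rho+1}\mu_w$ with $\mu_w\equiv(1+\ell)\beta_w\pmod2$.

Let $w>W/2$ be a weight. Lemma \ref{root} shows that $\nu_w$ has non-zero rational Euler class, so $r_w\in\{j,2j\}$. By \eqref{digits} we get $j=2^\rho$, $r_w=2j$ and $\mu_w=1$. In particular $1+\ell$ is odd, so $\mu_v\equiv\beta_v$ for all $v$. Now apply Proposition \ref{parity} to $\eta_j^2$ on the component of $M^{\Z_w}$ containing $F$. By \eqref{etaF},
\begin{equation}\label{musym}
\sum_l\mu_{|a+lw|}\equiv0\pmod2\qquad(w\nmid a).
\end{equation}

Take $w=W$ and $0<a<W/2$. Since $\mu_{W-a}\leq1$, congruence \eqref{musym} gives $\mu_a\geq\mu_{W-a}$. On the other hand, Lemma \ref{root} gives
\[
|\gamma_W|\prod_{0<a<W/2}\cot(\pi a/2W)^{2j(\mu_a-\mu_{W-a})}=1.
\]
As $\gamma_W$ is an integer, it follows that $\mu_a=\mu_{W-a}\leq1$. Put $h=\mu_{W/2}$, or $h=0$ if $W$ is odd. If $h>2$, then $R$ has a pole of order $2j(h-1)>2j$ at $z=\pi\sqrt{-1}/W$, contrary to \eqref{R}. So $h\leq2$.

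Suppose that there is a weight other than $W$ and $W/2$, and let $V>W/2$ be the largest one. By \eqref{musym} for $w=W$ and $w=V$, the set
\[
\{a:\mu_a\text{ odd}\}\setminus\{W,V,W-V\}
\]
is invariant under $a\mapsto W-a$ and $a\mapsto V-a$, so it is empty. Thus either all weights lie in $\{W,W/2\}$, or they lie in $\{W,V,W-V,W/2\}$ and $h$ is even.

Let $k$ be the number of distinct weights and put $N=\sum\mu_w$, so that $n=2j(N+1)$. The coefficient of $u$ in the equivariant Chern character of $(TM\otimes\C)|_F$ is a non-zero multiple of
\[
f(x)=\beta_0+\sum_w\beta_w\big(e^{wx}+(-1)^je^{-wx}\big),
\]
where $\beta_0$ comes from $TF$. By Lemma \ref{constant}, $f$ vanishes at $0$ to order at least $jN$. It is a combination of at most $2k+1$ exponentials, and is non-zero because $\beta_W$ is odd. Hence $jN\leq2k$.

If $h=2$, then $N=k+1\leq5$, so $j=1$ and $n\leq12$. Otherwise $N=k\leq3$ and $j\leq2$, so $n\leq12$ unless $j=2$ and the weights are $W,V,W-V$.

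In this last case $\sum\beta_ww^2=\sum\beta_ww^4=0$, with all three $\beta_w$ odd. Make the action effective. Then two weights $w_2,w_3$ are odd, and the third, $w_1$, is their sum or difference. Eliminating $\beta_{w_3}$ gives
\[
\beta_{w_1}w_1^2(w_1^2-w_3^2)=-\beta_{w_2}w_2^2(w_2+w_3)(w_2-w_3).
\]
So $w_2+w_3$ and $w_2-w_3$ have the same $2$-adic valuation, which is impossible for odd $w_2,w_3$.
\end{proof}

\subsection{A point and a rational sphere}
Suppose that $M^{S^1}=\{p\}\sqcup F$, and let $m_w$ be the multiplicity of $w$ at $p$. Here $L(F)=1$, and \eqref{Gsign} reads $\prod_w\tau_w^{m_w}=1-\Phi/R$. Since $R\equiv1\pmod2$, Lemma \ref{edges} and \eqref{PhiPsi} give
\begin{equation}\label{m}
m_w=2^{\rho+1}\mu_w,\qquad\mu_w\equiv\beta_w\pmod2.
\end{equation}
Let $S=\{w:\mu_w\text{ odd}\}$, and let $\sigma$ be the indicator function of $S\cup(-S)$. Put
\[
g=\chi_p-\chi_F=-2j+\sum_{w\geq1}g_w[w],\qquad g_w=m_w-r_w.
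\]
Let $V$ be the largest weight at $p$. We call a weight \emph{large} if it exceeds $V/2$.

\emph{For the rest of this subsection we assume that $n>12$}, aiming for a contradiction. Lemma \ref{constant}, applied to the Chern character, shows that the Taylor coefficients of $g(e^x)$ vanish in degrees below $n/2$. In particular,
\begin{equation}\label{order}
g(e^x)=O(x^7).
\end{equation}
Choose $d\geq3$ with $4d<n\leq4d+4$, and let $T_d$ be the Chebyshev polynomial. The even non-negative polynomial $T_d(w/V)^2$ has degree less than $n/2$ in $w$. If $W>V$, it follows that
\[
T_d(W/V)^2\leq\sum_wm_wT_d(w/V)^2\leq4d+4\leq4^{d-1}<T_d(5/4)^2.
\]
Hence $W<5V/4$. So the only multiples of a large weight $v$ that can be weights are $v$ and $2v$, and $2V$ is not a weight.

\begin{lemma}\label{large}
We have $j=2^\rho$ and $V=\max S$. Let $v$ be a large weight such that $2v$ is not a weight.
\begin{enumerate}
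\item[(i)] If $m_v>0$, then $v\in S$ and $g_v=j$.
\item[(ii)] If $m_v=0$, then $\sum_l\sigma(a+lv)$ is even whenever $v\nmid a$. If moreover $r_v>j$, then $S=2v-S$.
\end{enumerate}
Furthermore, for $0<a<V/2$ with $m_{V-a}=0$,
\begin{equation}\label{shift}
r_{V-a}+r_{V+a}\equiv j\sigma(a)\pmod{2j}.
\end{equation}
\end{lemma}

\begin{proof}
(i) By Corollary \ref{partner}(i), one component of $M^{\Z_v}$ contains both $p$ and $F$. Thus $r_v>0$ and $m_v=j+r_v$. At $z=\pi\sqrt{-1}/2v$ the contribution of $p$ to \eqref{Gsign} vanishes, so $\nu_v$ has non-zero rational Euler class by Lemma \ref{root}. Hence $r_v=j$ and $m_v=2j$. Now \eqref{m} and \eqref{digits} give $j=2^\rho$ and $\mu_v=1$. This applies in particular to $v=V$.

(ii) The component of $M^{\Z_v}$ containing $F$ omits $p$ and has dimension $2j+2r_v$. By \eqref{etaF} and \eqref{m}, Proposition \ref{parity} applied to $\eta_j$ gives the first claim. If $r_v>j$, the proposition also applies to $\eta_{2j}$. Since $j$ is a power of two, $\binom{-j}{j}$ is odd, and so $\sum_l l\,\sigma(a+lv)$ is even. Therefore $\sum_l\sigma(a+2lv)$ is even. As $2v>\max S$, this means that $S=2v-S$.

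For \eqref{shift}, use the component of $M^{\Z_V}$ through $p$ and $F$. It has dimension $4j$ and all its $K$-weights equal $1$. Among the numbers $|a+lV|$, only $a$, $V-a$ and $V+a$ can be weights. Apply Proposition \ref{parity} to $\eta_1,\dots,\eta_j$. By \eqref{etap} and \eqref{etaF},
\[
(1+x)^{-r_{V-a}-r_{V+a}}\equiv1+\sigma(a)x^j\pmod{(2,x^{j+1})}.
\]
For $k\neq0$, the lowest non-constant term of $(1+x)^k$ modulo $2$ has degree equal to the largest power of two dividing $k$. This gives \eqref{shift}.
\end{proof}

\begin{lemma}\label{pattern}
The large weights have the following properties.
\begin{enumerate}
\item[(i)] If $W>V$, then $W$ is the only weight above $V$, and $S=W-S$.
\item[(ii)] If $v<V$ is a large weight with $m_v=0$, then $V-v\in S$ or $S=2v-S$.
\item[(iii)] The sequence $(g_v)_{v>V/2}$ changes sign at least three times.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For any weight $v>V$, Lemma \ref{large}(ii) gives $S=v-S$, and so $v=V+\min S$.

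(ii) If $2v$ is a weight, then it equals $W$ and (i) applies. Otherwise, suppose that $a=V-v\notin S$. By (i), $V+a$ is not a weight, so $2j$ divides $r_v$ by \eqref{shift}. Lemma \ref{large}(ii) gives $S=2v-S$.

(iii) The Laurent polynomial $g-\sum_{v>V/2}g_v([v]-[V-v])$ is invariant under $t\mapsto t^{-1}$, divisible by $1-t^V$ and supported in $[-V/2,V/2]$. It is therefore zero, which gives
\[
g(e^x)=4\sinh(Vx/2)\sum_{v>V/2}g_v\sinh\big((2v-V)x/2\big).
\]
By \eqref{order},
\begin{equation}\label{moments}
\sum_{v>V/2}g_v(2v-V)^k=0\qquad(k=1,3,5).
\end{equation}
The sequence is non-zero because $g_V=j$. If it had at most two sign changes, some odd polynomial of degree at most five in $2v-V$ would have the sign of $g_v$ wherever $g_v\neq0$. This contradicts \eqref{moments}.
\end{proof}

\begin{proposition}\label{sphere}
If $M^{S^1}=\{p\}\sqcup F$, then every $m_w$ is even and $n\leq12$.
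\end{proposition}

\begin{proof}
The first claim is part of \eqref{m}. We continue to assume that $n>12$.

\emph{Case 1: some weight at $p$ lies in $(W/2,V)$.} Let $U$ be the largest such weight, and put $\delta=V-U$. By Lemma \ref{large}(i), $U\in S$ and $g_U=j$.

We first show that some weight lies in $(U,V)$. Suppose not. Put $r=r_W$ if $W>V$ and $r=0$ otherwise, and consider
\begin{align*}
\tilde g&=(t^{V/2}-t^{-V/2})(t^{U/2}-t^{-U/2})\Big(j\big[\tfrac\delta2\big]-r\big[W-\tfrac{V+U}2\big]\Big)\\
&=j\big([V]+[U]-[\delta]-[0]\big)-r\big([W]+[V+U-W]-[W-U]-[W-V]\big).
\end{align*}
The difference $g-\tilde g=\sum c_at^a$ is symmetric, supported in $(-U,U)$, and divisible by $1-t^V$ and by $1-t^U$. In particular $c_0=0$. If $a>0$ were least with $c_a\neq0$, then $c_{V-a}=-c_a$ would force $V-a<U$. But then $a>\delta$ and $c_{a-\delta}=c_a$, which is absurd. So $g=\tilde g$. Since $\tilde g(e^x)$ vanishes to order at most four, this contradicts \eqref{order}.

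Let $v\in(U,V)$ be a weight. Then $m_v=0$, and Lemma \ref{pattern}(ii) leaves two possibilities. Suppose that $S=2v-S$. Since $V$ is the only element of $S$ above $U$, we get $S=\{U,V\}$. Lemma \ref{pattern}(i) and the bound $W<5V/4$ force $W=V$. By Lemmas \ref{large}(i) and \ref{pattern}(ii), the only large weights are $U,v,V$. This contradicts Lemma \ref{pattern}(iii).

Therefore $a=V-v\in S$. Lemma \ref{large}(ii) says that $S\setminus\{V,a\}$ is invariant under $c\mapsto v-c$. So $a'=v-U$ is an element of $S$ different from $a$, and $a+a'=\delta$. If $W>V$, then $S=W-S$ has only one element below $W-U$, whereas $a,a'<\delta<W-U$. Hence $W=V$.

By \eqref{shift}, $v'=V-a'\in(U,V)$ is also a weight, so $S\setminus\{V,a'\}$ is invariant under $c\mapsto v'-c$. The set $S\setminus\{V,U,a,a'\}$ is invariant under both reflections, and thus $S=\{V,U,a,a'\}$. No reflection preserves this set, because $U+\max(a,a')<V$. By Lemmas \ref{large}(i) and \ref{pattern}(ii), the large weights are exactly $U,v,v',V$. In increasing order their coefficients in $g$ have signs $+,-,-,+$, contradicting Lemma \ref{pattern}(iii).

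\emph{Case 2: every weight at $p$ other than $V$ is at most $W/2$.} If $W=V$, then $(g_v)_{v>V/2}$ changes sign at most once. So $W=V+a$ with $0<a<V/4$, and $S=W-S$ gives
\[
\{a,V\}\subset S\subset\{a,W/2,V\}.
\]
By Lemmas \ref{large}(i) and \ref{pattern}(ii), the large weights are among
\[
W/2<V-a<V<W.
\]
Three sign changes are possible only if $m_{W/2}>0$ and $r'=r_{V-a}>0$.

Corollary \ref{partner}(i) now shows that $1-t^{W/2}$ divides $g$. Summing the coefficients of $g$ over the multiples of $W/2$ gives $g_{W/2}=j+r_W$. The only reflection preserving $S$ is $c\mapsto W-c$, so $r_W,r'\leq j$ by Lemma \ref{large}(ii). Then \eqref{shift} gives $r_W+r'=j$. For $k=1$, the left-hand side of \eqref{moments} equals
\[
(j+r_W)a-r'(V-2a)+jV-r_W(V+2a)=3ar'\neq0.
\]
This contradiction completes the proof.
\end{proof}

\subsection{The remaining dimensions}
It remains to exclude dimensions $12$, $20$ and $24$. Here the signature arguments of Su \cite{Su} and Wiemeler \cite{W2} carry over.

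\begin{proof}[Proof of Theorem \ref{main}]
If the fixed points are isolated, apply Theorem \ref{weights}. Otherwise $\dim M=4s$ with $s\leq6$, by Propositions \ref{connected} and \ref{sphere}. By Lemma \ref{constant}, each Pontryagin class $p_i$ with $2i<s$ has an equivariant lift that vanishes on the fixed set. By \eqref{ABBV}, every Pontryagin number involving such a class is zero.

For $s=3$ and $s=5$, the signature theorem becomes $\frac{62}{945}\,p_3[M]=1$ and $\frac{146}{13365}\,p_5[M]=1$, respectively. Neither has an integer solution.

For $s=6$ it becomes
\[
-40247\,p_3^2[M]+2828954\,p_6[M]=638512875;
\]
see \cite[Section 3]{Su}. Lift $p_3$ to a class vanishing at a point of $F$, and define $\kappa$ as in the proof of Lemma \ref{constant}. Formula \eqref{ABBV} gives $p_3^2[M]=\kappa^2/\prod w^{r_w}$ if the fixed set is connected, and $p_3^2[M]=\kappa^2/\prod w^{m_w}$ otherwise. The exponents are even, so the integer $p_3^2[M]$ is a square $X^2$. Modulo the prime $691$, the equation reads $(13X)^2\equiv3\cdot7^2$. Since $691\equiv7\pmod{12}$, the number $3$ is not a square modulo $691$. Hence $s\in\{1,2,4\}$.
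\end{proof}

\end{document}
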